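\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\fM}{\mathfrak M}\newcommand{\fK}{\mathfrak K}
\newcommand{\fg}{\mathfrak g}\newcommand{\sym}{\mathfrak S}
\newcommand{\sF}{\mathsf F}\newcommand{\sT}{\mathsf T}\newcommand{\sE}{\mathsf E}
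\newcommand{\bbP}{\mathbb P}\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}\newcommand{\pr}{\mathrm{pr}}

\title[Universal functors on moduli stacks]{Universal functors on moduli stacks of semistable objects on Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krug and Meachan proved that the universal ideal sheaf on a Hilbert scheme of points on an Abelian surface defines a $\bbP$-functor. We determine which moduli stacks of semistable objects on an Abelian surface share this property. Let $v$ be a Mukai vector with $v^2=2n\ge6$, primitive or not, and let $\sigma$ be a Bridgeland stability condition, generic or not. Then the universal functor is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$ if and only if $\sigma$ does not lie on a Hilbert--Chow wall. This includes O'Grady's singular sixfolds and the moduli spaces which have no symplectic resolution.
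\end{abstract}

\maketitle

\section*{Introduction}

A universal family turns the derived category of a $K$-trivial surface into a source of symmetries for its moduli spaces. Addington \cite{Add} showed that the universal ideal sheaf on the Hilbert scheme of a K3 surface is the kernel of a $\bbP$-functor, which therefore induces an autoequivalence. Further moduli spaces on K3 surfaces were treated in \cite{MM} and \cite{ADM}. For an Abelian surface $A$, Meachan \cite{Mea} proved the analogue for generalised Kummer varieties. Krug and Meachan \cite{KM} then proved that
\[
\pi_{2*}\bigl((\id_A\times m)^*(-)\otimes\mathcal I_{\mathcal Z}\bigr):\cD(A\times A)\to\cD(A^{[n]})
\]
is a $\bbP^{n-2}$-functor for $n\ge3$, where $m$ is the Albanese map. They expected the same for other fine moduli spaces on $A$.

All of these results concern smooth moduli spaces. If the Mukai vector is divisible, or the stability condition lies on a wall, then the moduli space is in general singular and has no universal family, not even a twisted one. The moduli \emph{stack} does have one, so the question still makes sense. We answer it in this generality.

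\subsection*{Summary of main results}
Let $v$ be a Mukai vector on $A$ with $v^2=2n\ge6$, and let $\sigma$ be a stability condition in Bridgeland's distinguished component. Let $\fM$ be the stack of $\sigma$-semistable objects with vector $v$ and fixed phase, $\cU$ the universal complex, and
\[
a=(m,\det):\fM\to B:=A\times\Pic^{c_1(v)}(A)
\]
the Albanese map. For a translate $S\subset B$ of an Abelian subvariety, put $\fM_S:=a^{-1}(S)$.

The closed points of $\fM_S$ are polystable objects $\bigoplus E_i\otimes V_i$, with stabiliser $\prod\mathrm{GL}(V_i)$. We write $\cD(\fM_S)$ for the category of perfect complexes whose derived fibre at every closed point is a sum of shifts of the representations $V_i$. If all objects are stable, this is the derived category of the moduli space, twisted by the Brauer class of the universal family. The \emph{universal functor} is
\[
\sF_S:=\pi_{2*}\bigl((\id_A\times a)^*(-)\otimes\cU\bigr):\cD(A\times S)\to\cD(\fM_S).
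\]
We say that $\sigma$ lies on a \emph{Hilbert--Chow wall} if there is a Mukai vector $w$ with $w^2=0$, $\langle v,w\rangle=1$ and $Z_\sigma(w)\in\bbR Z_\sigma(v)$.

\begin{thm*}[\ref{main}]
The functor $\sF_S$ is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$ if and only if $\sigma$ does not lie on a Hilbert--Chow wall. When this holds, $\sF_S$ induces an autoequivalence of $\cD(\fM_S)$.
\end{thm*}

The theorem of \cite{KM} is the case where $v=(1,0,-n)$, $\sigma$ is in the Gieseker chamber and $S=A\times\{\cO_A\}$. The statement expected there for fine moduli spaces is also a special case. Our main interest is in the singular cases. If $v$ is divisible, $\sigma$ is generic and $S$ is a point, the moduli space of $\fM_S$ is either one of O'Grady's singular sixfolds or an irreducible symplectic variety without a symplectic resolution.

The proof passes to an auxiliary \emph{smooth} moduli space $Y$. Section \ref{sec:tensor} shows that a single monic relation forces all morphisms into a tautological complex on $Y$ to be tautological. Section \ref{sec:hecke} uses a Hecke correspondence to send the universal bundles on $\fM$ to tautological complexes on $Y$, injectively on morphisms. The resulting upper bound for their $\Ext$-groups is exactly the expected dimension, and Section \ref{sec:P} deduces the theorem.

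Several ingredients are borrowed. The lower bound by powers of a class in $H^2(\cO)$ follows Markman--Mehrotra \cite{MM}. The reduction to vector bundles adapts an idea of Minamide--Yanagida--Yoshioka \cite{MYY}. The tautological complexes come from Krug's Nakajima functors \cite{Kru}. Relation \eqref{slide} is modelled on the degenerate affine Hecke relation in categorical Heisenberg actions \cite{Kho}. The use of a deformation class in Proposition \ref{lower} goes back to \cite{HT} and \cite{CKL}.

\section{Preliminaries}

We work over $\bbC$ and all functors are derived. Morphisms and adjunctions between Fourier--Mukai functors are taken on the level of kernels \cite{CW}, and we often omit the shift in a morphism of nonzero degree. We write $\hom^*$ and $h^*$ for total dimensions, $\tr$ for the trace of a perfect complex, and $\Tr$ for the trace of Serre duality. Symmetric and exterior powers of complexes are summands of tensor powers, with the Koszul sign rule. On moduli spaces of stable sheaves we use twisted sheaves without comment. Finally, $\cD_k:=\cD_{\sym_k}(A^k)$, which has Serre functor $[2k]$.

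\subsection{$\bbP$-functors}\label{sec:Pdef}
We refer to \cite{Add} or \cite[Section 1.2]{KM} for the definition. Let $F$ have left and right adjoints $L$ and $R$, and let $x:F\to F[2]$ be a morphism. Suppose that
\begin{equation}\label{Pcond}
(1,x,\dots,x^l):\bigoplus_{j=0}^l\id[-2j]\xrightarrow{\ \sim\ }RF\qquad\text{and}\qquad L\simeq R[2l].
\end{equation}
Then $F$ is a $\bbP^l$-functor with $\bbP$-cotwist $[-2]$, because multiplication by $x$ has the required shape in this basis. Its $\bbP$-twist is an autoequivalence by \cite[Theorem 4.4]{Add}.

Our class $x$ is the following. Let $\cF$ be a perfect complex on $A\times X$ and $p\in A$. The element $\omega_p\in\Ext^2(\cO_p,\cO_p)$ with $\Tr\omega_p=1$ acts on the relative $\Hom^*(\cO_p,\cF)\simeq\cF_p[-2]$, where $\cF_p:=\cF|_{\{p\}\times X}$. Let
\[
x(\cF)\in H^2(X,\cO_X)
\]
be its trace. Since $\omega_p$ is a product of two tangent vectors, $x(\cF)$ is a universal nonzero multiple of the component of $\ch_2(\cF)$ in $H^0(\Omega_A^2)\otimes H^2(\cO_X)$. It is therefore independent of $p$, additive in triangles, and unchanged by twists with line bundles from $X$. On a moduli space, $x$ denotes the class of the universal family.

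\subsection{Moduli stacks}\label{sec:moduli}
Up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\bbR)$, every stability condition in the distinguished component is of the form $\sigma_{\omega,\beta}$, and derived equivalences respect these components \cite[Section 15]{Bri}. For $\sigma_{\omega,\beta}$, every $\mu_\omega$-semistable torsion free sheaf of slope $\beta\cdot\omega$ is semistable of phase zero. The stable objects of phase zero are the $\cO_z[-1]$ and the $\mu_\omega$-stable vector bundles of this slope; see \cite[Lemma 10.1]{Bri}. Stable objects have Mukai vectors of nonnegative square.

We call $\sigma$ \emph{generic} if it lies in an open chamber for $v$. Then all stable factors of objects of $\fM$ have vectors proportional to $v$, and $\sigma$ is not on a Hilbert--Chow wall.

There is a proper good moduli space $\pi:\fM\to M$ \cite{AHH}. The map $m$ is, up to sign and translation, the determinant of the Fourier transform. The group $A\times\hat A$ acts by translation and tensor product, and $a$ is equivariant for an isogeny from $A\times \hat A$ to the translation group of $B$ \cite[Section 4]{Yos}. If $\fK$ is a fibre of $a$, with moduli space $K$, we thus obtain a finite \'etale cover
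\begin{equation}\label{cover}
A\times\hat A\times\fK\to\fM
\end{equation}
which trivialises $a$. In particular, $a$ is flat. We write $\fM_\gamma$ for the fibre of $\det$ over $\gamma$, and $A_\gamma:=A\times\{\gamma\}\subset B$.

The map $a$ is determined up to translation by the K\"unneth components of $\ch(\cU)$ in $H^{\mathrm{odd}}(A)\otimes H^1(\fM)$. So a derived equivalence of Abelian surfaces changes $a$ by an isomorphism of $B$, and changes $\sF_S$ by an equivalence of its source. We are therefore free to apply such equivalences.

For Gieseker moduli spaces with positive rank, $v^2=2n\ge6$ and generic polarisation, we use the following facts.

\begin{enumerate}
\item[(M1)] $K$ is an irreducible symplectic variety of dimension $2n-2$ with $b_2=7$ \cite{Yos,PR1,PR2}. In particular, $H^*(\cO_K)$ is a truncated polynomial ring on one generator of degree two.
\item[(M2)] If $v$ is primitive, $M$ is smooth, $a$ is its Albanese map, and Mukai's map $v^\perp\to H^2(K)$ is an isomorphism of Hodge structures \cite{Yos}. Hence $x|_K$ spans $H^2(\cO_K)$.
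\item[(M3)] If $v=2v_0$ with $v_0^2=2$, then $a:M(v_0)\to A\times\hat A$ is an isomorphism, and $K$ has a resolution $\tilde K$ which is an irreducible symplectic sixfold with $b_2=8$. In all other cases, $K$ is locally factorial and terminal, and the complement of its stable locus is its singular locus, of codimension at least four. See \cite{OG,PR1,PR2}.
\end{enumerate}

\subsection{Local models and duality}
Let $E=\bigoplus E_i\otimes V_i$ be polystable. Put $W:=\Ext^1(E,E)$ and $G:=\prod\mathrm{GL}(V_i)$, and let $\fg$ be the Lie algebra of $G/\mathbb G_m$. By \cite[Theorem 5.11]{Dav}, \'etale locally on $M$ around $E$, the stack $\fM$ is $[\mu^{-1}(0)/G]$, where $\mu:W\to\fg^*$ is the moment map. Taking minimal models, we see that objects of $\cD(\fM_S)$ are locally finite complexes of sums of the bundles $V_i\otimes\cO$.

\begin{lem}\label{local}
Suppose that $\sigma$ is not on a Hilbert--Chow wall.
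\begin{enumerate}
\item[(i)] The stack $\fM_S$ is reduced and its stable locus is dense.
\item[(ii)] Its moduli space $M_S$ is Gorenstein with trivial dualising sheaf, and the sheaves $\pi_*(\Hom(V_i,V_j)\otimes\cO)$ are maximal Cohen--Macaulay. For $\cF,\cG\in\cD(\fM_S)$, the trace pairing between $\pi_*(\cF^\vee\otimes\cG)$ and $\pi_*(\cG^\vee\otimes\cF)$ is perfect. Hence $\cD(\fM_S)$ has Serre functor $[2n-2+\dim S]$.
\item[(iii)] Let $\sigma_+$ be generic and close to $\sigma$. Then restriction to the $\sigma_+$-semistable locus is fully faithful on $\cD(\fM_S)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cover} and base change, it is enough to check the local assertions for $S=B$. Let $E=E'\oplus E''$ be a nontrivial decomposition. The vectors $v(E')$ and $v(E'')$ lie in the closed positive cone of the hyperbolic space $\{w:Z_\sigma(w)\in\bbR Z_\sigma(v)\}$. As $v^2>0$, their product is positive. If it were one, then one of them would be isotropic and define a Hilbert--Chow wall. Therefore
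\begin{equation}\label{two}
\langle v(E'),v(E'')\rangle\ge2.
\end{equation}

(i) If $E$ splits into $l\ge2$ summands with vectors $v_i$, then \eqref{two} gives $\sum_{i<j}\langle v_i,v_j\rangle\ge l$. Thus $v^2+2>\sum(v_i^2+2)$. The $\Ext$-quiver is connected and has a loop at every vertex. By \cite[Theorem 1.2]{CB}, these conditions imply that $\mu^{-1}(0)$ is an integral complete intersection of codimension $\dim\fg$, whose general point is simple. The inequality also shows that the strictly semistable locus has codimension at least two in $M$.

(ii) For a nontrivial cocharacter $\lambda$ of $G/\mathbb G_m$, let $w_\lambda(-)$ be the sum of the positive weights of a representation. Lift $\lambda$ to a grading of $E$, and let $|\lambda|$ be the difference between its largest and smallest degrees. By \eqref{two},
\[
w_\lambda(W)-2w_\lambda(\fg)=\sum_{c\in\mathbb Z}\langle v(E^{\le c}),v(E^{>c})\rangle\ge2|\lambda|.
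\]
Consequently, every weight $\chi$ of $\Gamma=\Hom(V_i,V_j)\otimes\wedge^p\fg$ satisfies
\begin{equation}\label{small}
\langle\lambda,\chi\rangle\le|\lambda|+w_\lambda(\fg)<w_\lambda(W)-w_\lambda(\fg)\qquad\text{for all }\lambda\ne0.
\end{equation}
So the sum of $\chi$ and the positive roots lies in the interior of the zonotope spanned by the weights of $W$. This says that the highest weights of $\Gamma$ are strongly critical, and then $(\Gamma\otimes\cO_W)^G$ is maximal Cohen--Macaulay by Van den Bergh's theorem \cite[Theorem 4.4.3]{SV}. Moreover, $W$ is self-dual, and by \eqref{two} its non-simple points have codimension at least two. Hence $W/\!\!/G$ is Gorenstein by Knop's theorem; see \cite[Section 4.1]{SV}.

Now take invariants in the self-dual Koszul resolution of $\mu^{-1}(0)$. Its length is the codimension of $\mu^{-1}(0)/\!\!/G$ in $W/\!\!/G$. It follows that $M$ is Gorenstein and that the sheaves $\pi_*(\Hom(V_i,V_j)\otimes\cO)$ are maximal Cohen--Macaulay. They are therefore reflexive with no higher $\mathcal Ext(-,\cO_M)$. The remaining claims can then be checked on the stable locus. There the trace pairing is perfect, and Mukai's symplectic form trivialises the canonical bundle.

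(iii) In the local model, $\sigma_+$-semistability is King semistability for a character of $G/\mathbb G_m$; compare \cite{AS}. Indeed, both are given by the same linear inequality on the Jordan--H\"older multiplicities of subobjects. Teleman's quantisation theorem \cite{Tel}, \cite[Theorem 3.29]{HL} says that under condition \eqref{small} the $G$-invariant cohomology of $\Gamma\otimes\cO_W$ is unchanged by removing the unstable locus. Apply this to the terms of the Koszul resolution.
\end{proof}

\subsection{Reduction to vector bundles}

\begin{lem}\label{reduction}
Let $\sigma$ be generic. After a derived equivalence, we may assume that:
\begin{enumerate}
\item[(i)] $v$ has rank $\rho\ge2$, and $v':=v-(0,0,1)$ is primitive;
\item[(ii)] $\fM$ is the stack of all $\mu_H$-semistable torsion free sheaves with vector $v$, for a polarisation $H$ which is generic for $v$ and $v'$;
\item[(iii)] each of these sheaves is an extension of $\mu_H$-stable vector bundles with vectors proportional to $v$. In particular, it is locally free and Gieseker semistable.
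\end{enumerate}
\end{lem}

\begin{proof}
If $u$ is isotropic, any prime dividing $v\pm u$ divides $n$. Let $H_0$ be a primitive ample class. For each prime $p$, the congruences $v\equiv\pm e^{jH_0}\bmod p$ hold for at most one residue class of $j$. So we can choose $u_1=e^{jH_0}$ such that both $v\pm u_1$ are primitive.

Let $w$ be primitive and isotropic with $\langle u_1,w\rangle\ne0$. Then $\cD(A)$ is a twisted derived category of the surface $M(w)$. Tensoring with an ample line bundle on $M(w)$ gives an autoequivalence $g$ for which the lines $\bbR g^l(u_1)$ converge to $\bbR w$. For sufficiently divisible $l$ we have $g^l(u_1)\equiv u_1\bmod n$. The lines $\bbR w$ are dense among the real isotropic lines. Hence so are the lines $\bbR u$, where $u$ is in the orbit of $u_1$ and both $v\pm u$ are primitive.

The hyperbolic space $\{w:Z_\sigma(w)\in\bbR Z_\sigma(v)\}$ contains a real isotropic line. After moving $\sigma$ inside its chamber, it therefore contains such a vector $u$. Apply an equivalence $\cD(A)\to\cD(\hat A)$ which sends $u$ to $\pm(0,0,1)$. After a shift, $\sigma=\sigma_{\omega,\beta}$ and the objects of $\fM$ have phase zero. A further small move, keeping this phase, makes $\omega$ rational and generic for $v$ and $v'$. No stable factor is of the form $\cO_z[-1]$, because $\sigma$ is generic and $v^2>0$. The description of phase zero in Section \ref{sec:moduli} now gives (ii) and (iii). Finally, $\rho\ge2$ because line bundles have isotropic vectors.
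\end{proof}

\section{Tensor Powers of the Universal Sheaf}\label{sec:tensor}

In this section, $Y$ is a Gieseker moduli space for a generic polarisation and a primitive Mukai vector of positive rank and square $r\ge6$. It is smooth of dimension $r+2$, with universal sheaf $\cV$ and Albanese map $a=(m,\det):Y\to B$. Fix
\[
0\le k<r/2,\qquad N:=r-k,\qquad d:=r/2-k.
\]
The kernel $\cV^{\boxtimes k}$ defines a functor $T:\cD_k\to\cD(Y)$, and a relative version
\[
\sT:\cD_{\sym_k}(A^k\times B)\to\cD(Y),\qquad\sT(\xi\boxtimes\cG)=T\xi\otimes a^*\cG.
\]
The adjoints of $\sT$ satisfy $\sT^L\simeq\sT^R[2d-2]$. We say that $\eta\in\cD_k$ is \emph{integral over $\gamma$} if there is a relation
\[
x^d=\sum_{j<d}g_jx^j\quad\text{in }\End^*(T\eta|_{Y_\gamma}),
\]
where the $g_j$ come from $\End^*(\eta)\otimes H^*(\cO_A)$ by way of $T$ and $m^*$. Our goal is the following result.

\begin{thm}\label{criterion}
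Let $\xi,\eta\in\cD_k$ and $\beta\in\Pic^0(A)$. If $\eta$ is integral over $\gamma\otimes\beta$, then the natural map
\[
\bigoplus_{j<d}x^j\cdot\Hom^*(\xi,\eta)\otimes H^*(A,\beta)\to\Hom^*_{Y_\gamma}(T\xi,T\eta\otimes m^*\beta)
\]
is surjective.
\end{thm}

\subsection{Two kernels which agree off the diagonal}
Let $\cE$ and $\cE'\simeq\cE^\vee[-2]$ be the perfect complexes on $Y\times Y$ whose fibres at $(E_1,E_2)$ are $\Hom^*(E_1,E_2)$ and $\Hom^*(E_2,E_1)$. Off the diagonal $\Delta$, we have $\cE'=\cW[-1]$ and $\cE=\cW^\vee[-1]$ for a vector bundle $\cW$ of rank $r$. Near $\Delta$, both are of the form $\cO\to\cO^{r+2}\to\cO$ in degrees $0,1,2$. The entries of each differential generate the ideal of $\Delta$, because $\Delta$ is the scheme-theoretic locus where the two families are locally isomorphic.

Choose $E_0\in Y_\gamma$ and use $a(E_0)$ as the origin to identify $B$ with $A\times\hat A$. Put
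\[
\cL:=(\det\cE|_{\{E_0\}\times Y})^{-1},\qquad\cP:=\det\cE\otimes(\cL^{-1}\boxtimes\cL).
\]
The untwisted line bundle $\cP$ is trivial on both axes, so it is determined by the $H^1\otimes H^1$ component of its first Chern class. By Grothendieck--Riemann--Roch, this is obtained by pairing the components of $\ch(\cV)$ in $H^1(A)\otimes H^1(Y)$ and $H^3(A)\otimes H^1(Y)$. These components are $\det^*$ and $m^*$. Hence $\cP$ is pulled back from the line bundle
\[
\mathsf P(m_2,\gamma_1)\otimes\mathsf P(m_1,\gamma_2)^{-1}
\]
on $B\times B$, where $\mathsf P$ is the Poincar\'e bundle. We fix the sign of $m$ by this formula, and denote this bundle by $\cP$ too.

Let $J$ be the autoequivalence of $\cD_{\sym_k}(A^k\times B)$ which acts on $B$ with kernel $\cP[2]$. Then
\begin{equation}\label{J}
J^2\simeq\id\qquad\text{and}\qquad J(\eta\boxtimes i_*\beta)\simeq\eta\boxtimes\cO_{A_{\gamma\otimes\beta}},
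\end{equation}
where $i:A_\gamma\to B$ is the inclusion. Restriction of $\cP$ to the diagonal, where it is trivial, defines a morphism $t:J\to\id[2]$.

Next, let $\Phi:\cD(Y)\to\cD_N$ be the functor with kernel $\cV^{\boxtimes N}\otimes\cL^{-1}$. Since $\cL$ is twisted like $\cV^{\otimes r}$, it is defined on the target of $\sT$. The kernels of $\sT J\sT^R$ and $\Phi^R\Phi$ are
\[
\cK=\Sym^k\cE\otimes\cP[2k+2]\qquad\text{and}\qquad\cQ=\Sym^N\cE'\otimes(\cL^{-1}\boxtimes\cL)[r+2].
\]
Off $\Delta$, they are identified by the isomorphism
\begin{equation}\label{star}
\wedge^k\cW^\vee\otimes\det\cW\simeq\wedge^N\cW.
\end{equation}

\begin{lem}\label{extend}\leavevmode
\begin{enumerate}
\item[(i)] Morphisms of degree zero between $\cK$ and $\cQ$ extend uniquely across $\Delta$. The extensions $\iota:\cK\to\cQ$ and $\varpi:\cQ\to\cK$ of \eqref{star} and its inverse satisfy $\varpi\iota=\id$.
\item[(ii)] A class in $\Ext^2(\cK,\cQ)$ which vanishes off $\Delta$ is a multiple of the composition
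\[
\delta:\sT J\sT^R\xrightarrow{t}\sT\sT^R[2]\to\id[2]\to\Phi^R\Phi[2].
\]
\item[(iii)] $\Ext^j(\cO_\Delta,\cK)$ is zero for $j<2d$ and one-dimensional for $j=2d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cF$ be a tensor product of symmetric powers of $\cE$ and $\cE'$, not all of exponent zero. Near $\Delta$ it is a complex of free modules starting with $\cO$ in degree zero, and the entries of its first differential generate the ideal of $\Delta$. So its local cohomology sheaves satisfy
\[
\cH^j_\Delta(\cF)=0\quad\text{for }j<r+2,\qquad\cH^{r+2}_\Delta(\cF)\simeq\cO_\Delta.
\]
Up to line bundles, $\cK^\vee\otimes\cQ$ and $\cQ^\vee\otimes\cK$ have the form $\cF[r]$, and $\cK^\vee\otimes\cK$ has the form $\cF[2k]$ or is trivial. None of them has local cohomology in degrees below two, which proves (i).

Likewise, the local cohomology of $\cQ$ starts with $\cH^0_\Delta(\cQ)\simeq\cO_\Delta$. The top cohomology sheaf of $\cK$ is in degree $-2$ and restricts to $\cO_\Delta$ on the diagonal. A class supported on $\Delta$ therefore factors as $\cK\to\cO_\Delta[2]\to\cQ[2]$, and each factor lies in a one-dimensional space. The corresponding factors of $\delta$ are nonzero, which proves (ii).

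Part (iii) follows from $\Delta^!\cK\simeq\Sym^k(\cE|_\Delta)[-2d]$.
\end{proof}

\subsection{An involution and a Hecke relation}
By adjunction, $\iota$ defines a morphism
\[
s:\Phi\sT J\to\Phi\sT.
\]
We need to know how it commutes with $x$, which acts on $\Phi\sT$ through $\cD(Y)$.

Let $\tau$ be the transposition of $A\times A$. Restriction to the diagonal followed by the Gysin map defines a morphism $\tau^*\to\id[2]$. Its value on $E\boxtimes E'$ is the tensor
\[
\Omega\in\Hom^*(E',E)\otimes\Hom^*(E,E')
\]
inverse to the Serre pairing, and the same holds in families. Composing with the linearisation and summing over all transpositions, we get a morphism $y_l:\id\to\id[2]$ on $\cD_l$. Put $y:=y_N$.

\begin{lem}\label{sliding}
Let $c:=k-3r/2\neq0$. There are a scalar $\lambda$ and a degree two endomorphism $e$ of the identity of $\cD_{\sym_k}(A^k\times B)$ such that
\begin{equation}\label{slide}
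y\,s=c\,(x\,s+s\,x)+e\,s+\lambda\,t
\end{equation}
as morphisms $\Phi\sT J\to\Phi\sT[2]$.
\end{lem}

\begin{proof}
For $E\in\cD(A)$, let $\kappa(E)\in\HH^2(A)$ be the composition
\[
\id\to\Hom^*(E,-)\otimes E[2]\to\id[2].
\]
Its value on $E'$ is obtained by composing the two factors of $\Omega$. Hence, for $h\in\End^*(E')$,
\begin{equation}\label{cardy}
\tr\bigl(h\mid\Hom^*(E',E)\bigr)=\Tr_{E'}\bigl(h\,\kappa(E)\bigr).
\end{equation}
The same construction for the family $\cV$ gives a class $\kappa\in\HH^*(A)\otimes H^*(\cO_Y)$ of degree two. Taking $E'=\cO_p$ in \eqref{cardy}, we find that
\[
\kappa=\kappa'+\kappa''+x,\qquad\kappa'\in\HH^2(A),\quad\kappa''\in\HH^1(A)\otimes H^1(\cO_B).
\]
Subscripts $1$ and $2$ will indicate pull-back from the factors of $Y\times Y$.

We next recall some linear algebra. An endomorphism $\phi$ of $\wedge^2\cW$ has a contraction $\phi'\in\End(\cW)$, normalised by $\tr\phi'=2\tr\phi$. Write $\phi^{(l)}=\sum_{i<j}\phi_{ij}$ and $\phi'^{(l)}=\sum_i\phi'_i$ for the induced operators on $l$-th exterior powers. Under \eqref{star},
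\begin{equation}\label{holes}
\phi^{(N)}=\tfrac12\tr\phi'-(\phi'^{\vee})^{(k)}+(\phi^\vee)^{(k)}.
\end{equation}
If $\phi$ is diagonal with respect to a basis of $\cW$, this is inclusion--exclusion. Such operators span $\End(\wedge^2\cW)$, so \eqref{holes} always holds. Being linear in $\phi$, it also holds for cohomology classes $\phi$.

Apply it to the action $\phi$ of $y_2$ on $\Sym^2\cE'$, off $\Delta$. By the definition of $\Omega$, pairing $\phi(f\otimes f')$ with $g\otimes g'\in\cE^{\otimes2}$ gives $\Tr(fgf'g')$, with the Koszul sign rule. This expression is cyclically symmetric, so $\phi^\vee$ is the action of $y_2$ on $\Sym^2\cE$. Contracting $f'$ with one of its two neighbours gives $\kappa_1$, and contracting it with the other gives $\kappa_2$. Since $\cW$ sits in odd degree, we get $\phi'=-(\kappa_1+\kappa_2)$.

The scalar term of \eqref{holes} is therefore $\frac12\tr(\kappa_1+\kappa_2\mid\cE')$. It lies in
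\[
H^2(\cO_{Y\times Y})=\bbC x_1\oplus\bbC x_2\oplus H^2(\cO_{B\times B}).
\]
To find the coefficient of $x_2$, fix $E_1$ and let $E_2$ vary in an Albanese fibre. Then \eqref{cardy} gives
\[
\tr(\kappa_1+\kappa_2\mid\cE')=\Tr_{E_1}\bigl((2\kappa'+x_2)(\kappa'+x_2)\bigr)=3x_2\Tr_{E_1}(\kappa')=-3r\,x_2,
\]
because $\Tr_{E_1}(\kappa')=\chi(E_1,E_1)=-r$. By symmetry, $x_1$ has the same coefficient. The middle term of \eqref{holes} contributes a further $k(x_1+x_2)$.

All remaining terms come from $\HH^*(\cD_k)\otimes H^*(\cO_{B\times B})$, that is, from an endomorphism $e'$ of $J$. Thus $y\,\iota-\iota\,(c(x_1+x_2)+e')$ vanishes off $\Delta$, and equals $\lambda\delta$ by Lemma \ref{extend}(ii). As $J$ is an equivalence, $e'=Je$ for an endomorphism $e$ of the identity. Adjunction and naturality of $s$ give \eqref{slide}.
\end{proof}

\begin{lem}\label{invertible}
The morphism $s$ is invertible, and its inverse is a multiple of $sJ$.
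\end{lem}

\begin{proof}
The kernel of $\Theta:=\Phi\sT$ is $a_*(\cV^{\boxtimes r}\otimes\cL^{-1})$ on $A^r\times B$. It depends on $k$ only through the group $\sym_N\times\sym_k$ which acts. Up to a nonzero scalar the same is true of $s$, since $s$ corresponds to the unique extension across $\Delta$ of the inclusion $\det\cW\subset\cW^{\otimes r}$. So we may assume that $k=0$.

Then $\cK=\cP[2]$, and Lemma \ref{extend}(i) gives $\Hom(\Theta J,\Theta)=\bbC s$. Hence also $\Hom(\Theta,\Theta J)=\bbC\,sJ$. The subvariety $Y\times_BY$ has codimension four and $\cQ=\cP[2]$ off $\Delta$, so
\[
\End(\Theta)=\Hom(\cO_{Y\times_BY},\cQ)=\Hom(\cO_{Y\times_BY},\cH^0_\Delta(\cQ))=\bbC.
\]
It therefore suffices to prove that $s\circ sJ\ne0$.

Let $\omega$ span $H^4(\cO_B)$. As $\iota$ is split injective, the class $\psi:=\iota\cdot x_1^{d-1}x_2^{d-1}\omega_1\omega_2$ is nonzero in $\Ext^{2r+4}(\Theta J,\Theta)$. The product $\omega_1\omega_2$ annihilates both $e'$ and $\delta$. So Lemma \ref{sliding} lets us replace $x_2$ in $\psi$ by $y/c-x_1$. Moving $\omega_1\omega_2\in\End^*(J)$ past $s$, we get $\psi=g\circ s$ for some $g\in\End^*(\Theta)$. Since $\dim(A^r\times B)=2r+4$, Serre duality provides a morphism $\Theta\to\Theta J$ whose composition with $\psi$ is nonzero. It is a multiple of $sJ$, so $s\circ sJ\ne0$.
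\end{proof}

Let $u_j\in\Ext^{2j}(\cO_\Delta,\cK)$ be the composition of $y^j:\cO_\Delta\to\cQ[2j]$ with $\varpi$.

\begin{lem}\label{curl}
We have $u_j=0$ for $j<d$, and $u_d\ne0$. Under the isomorphisms
\[
\Ext^{2d}(\id,\sT J\sT^R)\simeq\Ext^{2d}(\sT^L,J\sT^R)\simeq\Ext^2(J\sT^R,\sT^R),
\]
the class $u_d$ corresponds to a nonzero multiple of $t\sT^R$.
\end{lem}

\begin{proof}
The morphism $t\sT^R$ is nonzero, since it induces the nonzero map $\cK\to\cO_\Delta[2]$. By Lemma \ref{extend}(iii), we only have to show that $u_d\ne0$.

For a point $[E]\in Y$, we have $\End^*(\Phi\cO_{[E]})=\Sym^N\End^*(E)$. This algebra is generated by the sums $\sum_if_i$ with $f\in\Ext^1(E,E)$ and by the sum $\sum_i\omega_i$, where $\omega\in\Ext^2(E,E)$ has trace one. The former come from $\Ext^1(\cO_{[E]},\cO_{[E]})$. Writing the sum of the $\Omega_{ij}$ over $i\ne j$ as the sum over all pairs minus the terms with $i=j$, we get
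\[
2y\equiv(2N-\chi(E,E))\sum_i\omega_i=(2N+r)\sum_i\omega_i
\]
modulo products of elements of degree one. Hence the algebra is spanned by the elements $y^j\Phi(g)$ with $g\in\End^*(\cO_{[E]})$.

The split surjection $\varpi$ maps it onto $\Hom^*(\cO_{[E]},\sT J\sT^R\cO_{[E]})=\Sym^k\End^*(E)[-2d]$, sending $y^j\Phi(g)$ to $u_j\circ g$. The target is nonzero in degree $2d$, so $u_d\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Put $\zeta:=\eta\boxtimes i_*\beta$. By \eqref{J} and the hypothesis, we have $x^d=\sum_{j<d}\sT(Jg_j)\,x^j$ on $\sT J\zeta$, for some $g_j\in\End^*(\zeta)$.

Call a morphism \emph{short} if it is a sum of terms $x^ly^j\,\Phi\sT(g)$ with $l+j<d$. Let $y':=y-cx-e$. Then \eqref{slide} reads $c\,s\,x=y's-\lambda t$. By induction, $c^js\,x^j-y'^js$ is short for all $j\le d$. Composing our relation with $s_\zeta$, we find that $f\circ s_\zeta$ is short, where
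\[
f:=y'^d-\sum_{j<d}c^{d-j}\,\Phi\sT(g_j)\,y'^j.
\]
By Lemma \ref{invertible} and naturality of $s$, it follows that $f$ is a sum of terms $x^ly^js_\zeta\,\Phi\sT(g)$ with $l+j<d$. We can use \eqref{slide} repeatedly to remove the powers of $y$ in front of $s_\zeta$. Since $f$ is monic of degree $d$ in $y$, this gives
\begin{equation}\label{yd}
y^d=\sum_{j<d}y^j\,\Phi(h_j)+\sum_{j<d}x^js_\zeta\,\Phi(h_j')\qquad\text{on }\Phi\sT\zeta,
\end{equation}
for some morphisms $h_j:\sT\zeta\to\sT\zeta$ and $h'_j:\sT\zeta\to\sT J\zeta$.

Regard \eqref{yd} as an identity of morphisms $\sT\zeta\to\Phi^R\Phi\sT\zeta$, and compose it with $\varpi$. Let $\tau_j:\zeta\to\sT^R\sT\zeta$ be adjoint to $x^j$. Lemma \ref{curl} and $\varpi\iota=\id$ give
\[
u_d=\sum_{j<d}\sT J(\tau_j)\circ h_j'\qquad\text{on }\sT\zeta.
\]
By the last assertion of Lemma \ref{curl}, this means that $t:J\sT^R\sT\zeta\to\sT^R\sT\zeta[2]$ factors through $(\tau_0,\dots,\tau_{d-1})$.

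By base change, $\sT^R\sT\zeta=i_*\cF$ and $\tau_j=i_*\tau_j'$ for an equivariant complex $\cF$ on $A^k\times A_\gamma$ and morphisms $\tau'_j:\eta\boxtimes\beta\to\cF$. If $\pr$ is the projection to $A^k$, then
\[
\Hom^*(\pr^*\xi,\cF)=\Hom^*_{Y_\gamma}(T\xi,T\eta\otimes m^*\beta).
\]
Since $\cP$ is trivial on $A_\gamma\times A_\gamma$, we have $i^*Ji_*\cF=\pr^*\pr_*\cF[2]$, and $t$ is adjoint to the counit $\pr^*\pr_*\cF\to\cF$. So this counit factors through $(\tau'_0,\dots,\tau'_{d-1})$. Every morphism $\pr^*\xi\to\cF$ factors through the counit, and the theorem follows.\qed

\section{Hecke Correspondences}\label{sec:hecke}

In this section $\sigma$ is generic and $\fM$ is as in Lemma \ref{reduction}. We apply Section \ref{sec:tensor} to $Y:=M_H(v')$, with
\[
r=2n+2\rho,\qquad k=\rho+1,\qquad d=n-1.
\]
For each $\gamma$, the fibre $Y_\gamma$ is symplectic of dimension $2n+2\rho$, and $M_\gamma$ has dimension $2n$.

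\subsection{The correspondence}
Consider the projective bundle $\bbP(\cU)\to A\times\fM_\gamma$, which parametrises surjections $E\to\cO_z$. Let $\mathfrak P$ be the open substack where the kernel is Gieseker stable. It contains all the points with $E$ stable. On $A\times\mathfrak P$ we have a universal sequence
\begin{equation}\label{hecke}
0\to\cV\to\cU\to\cO_{\Gamma_z}\otimes\cN\to0,
\end{equation}
where $\cN$ is a line bundle on $\mathfrak P$ and $\Gamma_z$ is the graph of $z:\mathfrak P\to A$. By additivity, on $\mathfrak P$ we have
\begin{equation}\label{compare}
m_Y=m_\fM\pm z+\text{const}\qquad\text{and}\qquad x_\fM-x_Y\in z^*H^2(\cO_A).
\end{equation}

\begin{lem}\label{koszul}
The stack $\mathfrak P$ is a $\mathbb G_m$-gerbe over an integral closed subscheme $\jmath:P\hookrightarrow A\times Y_\gamma$. We have $\mathcal Tor_1(\cO_P,\cV)\simeq\cN$ and
\[
\wedge^\rho\cV\simeq\mathcal I_P\otimes\det\cV,\qquad\wedge^{\rho+1}\cV\simeq\jmath_*\cN\otimes\det\cV.
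\]
\end{lem}

\begin{proof}
Suppose that $E'\in Y_\gamma$ is not locally free at $z$. Any nonsplit extension of $\cO_z$ by $E'$ is torsion free and $\mu_H$-semistable with vector $v$. So it lies in $\fM_\gamma$ and is locally free. Thus, near $(z,E')$, the sheaf $\cV$ has a minimal resolution $\cO\xrightarrow{f}\cO^{\rho+1}$.

By duality along $\Gamma_z$, extensions \eqref{hecke} over any base correspond to morphisms from $\cN$ to the kernel of the pull-back of $f$. The extension is fibrewise nonsplit exactly when $\cN\to\cO$ is nowhere zero. This identifies $\mathfrak P$ with the gerbe over the zero scheme $P$ of $f$, and $\cN$ with $\mathcal Tor_1(\cO_P,\cV)$.

By Lemma \ref{local}(i) and (M1), $P$ is integral of dimension $2n+\rho+1$. Its codimension is $\rho+1$, so $f$ is a regular section. Locally, $\wedge^{\rho+1}\cV$ is the Koszul complex of $f$, and $\wedge^\rho\cV$ is the same complex without its last term. This gives the two formulae.
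\end{proof}

Let $q:\mathfrak P\to\fM_\gamma$ be the projection. For $\alpha\in\Pic^{-c_1(v)}(A)$, define
\[
\sE_\alpha:\cD(\fM_\gamma)\to\cD(Y_\gamma),\qquad\cF\mapsto\pr_{Y*}\bigl(\jmath_*q^*\cF\otimes\alpha\otimes\det\cV\bigr).
\]
The algebra $H^*(\cO_A)=\End^*(\alpha)$ acts on this functor.

\subsection{Comparison with Krug's functor}
Let $\mathfrak a_l$ be the sign representation, and let $\delta_l:A\to A^l$ be the small diagonal. Krug's functor $H=H_{1,\rho}:\cD(A\times A)\to\cD_{\rho+1}$ is defined by a triangle $H\to H'\to H''$, where
\[
H'=\mathrm{Ind}_{\sym_\rho}^{\sym_{\rho+1}}\bigl((\delta_\rho\times\id)_*(-)\otimes\mathfrak a_\rho\bigr),\qquad H''=\delta_{\rho+1*}\delta_2^*(-)\otimes\mathfrak a_{\rho+1},
\]
and the second map is the alternating sum of restrictions. It is a $\bbP^{\rho-1}$-functor with $\bbP$-cotwist $[-2]$ by \cite[Theorem C]{Kru}. Dualising its kernel and shifting, we get a functor $\check H$ with a triangle $H''[-2]\to H'\to\check H$. Up to shift, $\check H(\cF)=H(\cF^\vee)^\vee$. So the objects $\eta(\alpha,p):=\check H(\alpha\boxtimes\cO_p)[1]$ satisfy
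\begin{equation}\label{krug}
\begin{split}
\hom^*\bigl(\eta(\alpha,p),\eta(\alpha',p')\bigr)&=\rho\,\hom^*(\alpha,\alpha')\hom^*(\cO_p,\cO_{p'})\\
&\le4\rho\,\hom^*(\cO_p,\cO_{p'}).
\end{split}
\end{equation}

\begin{prop}\label{taut}
If $\alpha\otimes\gamma\not\simeq\cO_A$, there is an isomorphism
\[
T\eta(\alpha,p)|_{Y_\gamma}\simeq\sE_\alpha(\cU_p)
\]
which is compatible with the actions of $\End^*(\alpha\boxtimes\cO_p)$.
\end{prop}

\begin{proof}
We compute on $A\times A\times Y_\gamma$, using superscripts for pull-backs along the two copies of $A$. The kernel of $T\check H$ is the cone of a morphism
\[
g:\delta_{2*}\wedge^{\rho+1}\cV[-2]\to\wedge^\rho\cV^{1}\otimes\cV^{2}.
\]
The dual of $g$ is adjoint to the wedge product $\wedge^\rho\cV^\vee\otimes\cV^\vee\to\wedge^{\rho+1}\cV^\vee$, which is a split surjection. So $g\ne0$. After cancelling $\det\cV^1$, Lemma \ref{koszul} turns $g$ into a class in $\Ext^2(\delta_{2*}\jmath_*\cN,\mathcal I_P^{1}\otimes\cV^{2})$.

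For a complex $\cF$ on $A\times Y_\gamma$, we have
\[
\Ext^j(\delta_{2*}\jmath_*\cN,\cF^{1}\otimes\cV^{2})=\Ext^{j-2}(\jmath_*\cN,\cF\otimes\cV).
\]
For $\cF=\cO$ and $j\le2$ this vanishes, as $\cV$ is torsion free. For $\cF=\cO_P$ and $j=1$ it is $\Hom(\cN,\cN)=\bbC$. The latter group is spanned by the class $\epsilon$ of the nonsplit sequence \eqref{hecke}. Hence, up to a nonzero scalar, $g=\partial\circ\epsilon$, where $\partial:\cO_P[-1]\to\mathcal I_P$ is the connecting map.

Restoring $\det\cV^1$, the octahedral axiom gives a triangle
\[
(\jmath\times\id)_*\cU^{2}\otimes\det\cV^{1}[-1]\to\mathrm{cone}(g)\to\det\cV^{1}\otimes\cV^{2}.
\]
The third kernel annihilates $\alpha\boxtimes\cO_p$ because $H^*(A,\alpha\otimes\gamma)=0$. The first sends it to $\sE_\alpha(\cU_p)[-1]$.
\end{proof}

\subsection{The Hecke functor is injective on morphisms}
Serre duality reduces the next statement to a computation at one general point, away from the singularities of $P$.

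\begin{prop}\label{lower}
For vector bundles $\cF,\cG\in\cD(\fM_\gamma)$, we have
\[
\hom^*(\sE_\alpha\cF,\sE_\alpha\cG)\ge4\rho\,\hom^*(\cF,\cG).
\]
\end{prop}

\begin{proof}
Let $h\in H^1(T_{Y_\gamma})$ correspond to an ample class under the symplectic form. Contraction with the Atiyah class makes $h$ a morphism $\id\to\id[2]$ on $\cD(Y_\gamma)$. Thus the graded algebra $\Lambda:=H^*(\cO_A)[h]$ acts on $\sE_\alpha$.

Let $b\in\Lambda^{2\rho}$. By Lemma \ref{local}(ii), each object $\cF'\in\cD(\fM_\gamma)$ has a unique endomorphism $\nu(b)$ such that
\begin{equation}\label{bubble}
\Tr\bigl(b\,\sE_\alpha(\phi)\bigr)=\Tr\bigl(\nu(b)\,\phi\bigr)\qquad\text{for all }\phi\in\Ext^{2n}(\cF',\cF').
\end{equation}
It is natural in $\cF'$ by cyclicity of the trace. On the skyscraper sheaf $\cO_{[E]}$ of a stable point it is a scalar. By naturality, it acts on the fibre of $\cF$ at $E$ by the same scalar. Its trace on $\cF$ is constant, so $\nu(b)$ acts on $\cF$ and on all the $\cO_{[E]}$ as one and the same scalar.

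Let $\omega$ span $H^2(\cO_A)$. We claim that $\nu(\omega h^{\rho-1})\ne0$. Over the stable locus, $P$ is a $\bbP^{\rho-1}$-bundle over $A\times M_\gamma$, whose fibres embed in $Y_\gamma$. The symplectic form gives a surjection from $T_{Y_\gamma}|_P$ to the relative cotangent bundle $\Omega_{\mathrm{rel}}$. It annihilates $T_P$, because holomorphic forms on a projective bundle come from the base. The bundle $T_P$ and the kernel of this surjection have the same rank and the same determinant. The map between them is generically an isomorphism, as $P\to Y_\gamma$ is injective on points. Its determinant is a function, so it is constant on each fibre $P_E=\bbP(E)$ over a stable point $E$.

For general $E$, it follows that $P_E$ is a smooth subvariety of $Y_\gamma$ of dimension $\rho+1$, whose normal bundle $N_E$ is an extension
\[
0\to T_{[E]}M_\gamma\otimes\cO\to N_E\to\Omega_{P_E/A}\to0.
\]
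The object $\sE_\alpha\cO_{[E]}$ is a line bundle on $P_E$. Consider the multiplicative spectral sequence with terms $H^i(P_E,\wedge^jN_E)$ which computes its endomorphisms. The generator $\phi$ of $\Ext^{2n}(\cO_{[E]},\cO_{[E]})$ is the product of a basis of tangent vectors, so $\sE_\alpha(\phi)$ has leading term $\det T_{[E]}M_\gamma\subset H^0(\wedge^{2n}N_E)$. The class $h$ is locally zero, and its leading term is its image in $H^1(N_E)$. This maps to the ample class $\bar h\in H^1(\Omega_{P_E/A})$. The product $\omega h^{\rho-1}\sE_\alpha(\phi)$ is therefore
\[
\pm\,\omega\bar h^{\rho-1}\in H^{\rho+1}(P_E,\Omega^{\rho-1}_{P_E/A})=H^{\rho+1}(P_E,\det N_E),
\]
which is nonzero. This group is the top $\Ext$-group, so the claim holds.

Extend $\nu$ by zero to the other degrees, and let $\Lambda':=\bigoplus_{j<\rho}H^*(\cO_A)h^j$, of dimension $4\rho$. Filtering by the degree in $H^*(\cO_A)$, we see from the claim that the pairing $\nu(bb')$ is nondegenerate on $\Lambda'$. We show that $\Lambda'\otimes\Hom^*(\cF,\cG)$ injects into $\Hom^*(\sE_\alpha\cF,\sE_\alpha\cG)$.

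Suppose that $\sum b_i\,\sE_\alpha(\phi_i)=0$ is a homogeneous relation, with linearly independent $b_i$ and nonzero $\phi_i$. Let $l$ be the least degree of a $\phi_i$. Multiply by $b'\sE_\alpha(\psi)$, where $b'\in\Lambda'$ and $\psi\in\Ext^{2n-l}(\cG,\cF)$. The terms with $\deg\phi_i>l$ vanish, since $\Ext^{>2n}(\cF,\cF)=0$. By \eqref{bubble},
\[
\sum_{\deg\phi_i=l}\nu(b'b_i)\Tr(\psi\phi_i)=0\qquad\text{for all }b'\text{ and }\psi.
\]
This contradicts the nondegeneracy of the two pairings.
\end{proof}

\section{$\bbP$-functors on Moduli Stacks}\label{sec:P}

The composition of $\sF_S$ with its right adjoint is a relative Fourier--Mukai transform over $S$. As $a$ is flat, its kernel is the restriction to $A\times A\times S$ of
\[
\cA:=(\id\times a)_*\bigl(\cU^{1}\otimes(\cU^{2})^\vee\bigr)[2]\in\cD(A\times A\times B).
\]
The powers of $x$ define a morphism
\[
\tau=(1,x,\dots,x^{n-2}):\bigoplus_{j=0}^{n-2}\cO_{\Delta_A\times B}[-2j]\to\cA.
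\]
Off Hilbert--Chow walls, Lemma \ref{local}(ii) shows that the left adjoint of $\sF_S$ is the right adjoint shifted by $[2n-4]$. By \eqref{Pcond}, what remains is to prove that $\tau$ is an isomorphism.

\subsection{Generic stability conditions}
We keep the setting of Section \ref{sec:hecke}.

\begin{lem}\label{split}
The morphism $\tau$ is split injective.
\end{lem}

\begin{proof}
We first show that $x|_K\ne0$. Fix $z\in A$ and consider the part of $P$ lying over $\{z\}\times K$. It is a subvariety of dimension $2n+\rho-3$ in an Albanese fibre of $Y$, which has dimension $2(n+\rho-1)$. As $n\ge3$, it is not isotropic. By (M2) and Hodge symmetry, $x_Y$ is nonzero on a resolution of this subvariety. Now \eqref{compare} gives $x|_K\ne0$, and then $x^{n-1}|_K\ne0$ by (M1).

The dual of the unit is a morphism $\varepsilon:\cA\to\cO_{\Delta_A\times B}[4-2n]$, which is the counit of the left adjunction. For degree reasons, $\varepsilon(x^j)$ is zero for $j<n-2$ and is a scalar for $j=n-2$. To compute this scalar, take $S$ to be a point and evaluate on $\cO_p$. Up to nonzero constants,
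\[
\varepsilon(x^{n-2})=\Tr\bigl(x^{n-2}\,\sF_S(\omega_p)\bigr)=\int_Kx^{n-1}\ne0.
\]
So the matrix $(\varepsilon(x^{i+j}))_{0\le i,j\le n-2}$ is invertible.
\end{proof}

\begin{lem}\label{seven}
We have $\dim\Ext^2_{A\times\fK}(\cU,\cU)\le7$.
\end{lem}

\begin{proof}
This group is $H^2(K,\cR)$, where $\cR$ is the push-forward of $\cU^\vee\otimes\cU$ to $K$. By Lemma \ref{local}(ii), $\cR$ is locally a complex of maximal Cohen--Macaulay modules in degrees $0,1,2$. Neither $H^2(\cR)$ nor $H^{\le2}(\cO_K)$ changes if we pass to an open subset $K^\circ$ whose complement has codimension at least four. On the stable locus, the cohomology sheaves of $\cR$ are $\cO$, $T_K\oplus\cO^4$ and $\cO$.

Suppose first that we are not in O'Grady's case $v=2v_0$, $v_0^2=2$. By (M3), we can take $K^\circ$ to be the stable locus, and we get $h^2(\cR)\le2+h^1(K^\circ,T)$. By depth, $H^1(K^\circ,T)=\Ext^1(\Omega_K,\cO_K)$. All deformations of a projective $\mathbb Q$-factorial terminal symplectic variety are locally trivial \cite{Nam}, and the tangent space to the locally trivial deformations of $K$ has dimension $b_2(K)-2=5$ \cite{BL}. This gives the bound.

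In O'Grady's case, let $K^\circ$ be the complement of the finitely many points $E_1^{\oplus2}$. At a point $E_1\oplus E_2$ with $E_1\not\simeq E_2$, the local model is the product of a smooth space with the quadric $Q=\{a_1b_1+a_2b_2=0\}$. Here $\mathbb G_m$ acts with weight $1$ on the $a_i$ and weight $-1$ on the $b_i$.

By deformation theory, $\cH^1(\cR)$ consists of the invariant vector fields on the local model, modulo multiples of the generator of the action. The tangent sheaf of $Q/\!\!/\mathbb G_m=\bbC^2/{\pm1}$ is generated by linear vector fields, and these lift to $Q$. A vector field tangent to the orbits is a multiple of the generator, because $Q$ is normal. Hence $\cH^1(\cR)=T_K\oplus\cO^4$ on all of $K^\circ$.

We still have $\cH^0(\cR)=\cO$, while $\cH^2(\cR)=\cO\oplus\mathcal T$. By Serre duality, $\mathcal T$ is locally given by the cokernel of the infinitesimal action $\Omega_Q\to\cO_Q$. So it is a line bundle on the singular locus, whose fibre is the traceless part of $\Ext^2(E_1,E_1)\oplus\Ext^2(E_2,E_2)$. Its sections are the odd functions on the double cover which orders $E_1$ and $E_2$. By (M3), this cover is the complement of a finite set in $A\times\hat A$. Thus $H^0(\mathcal T)=0$, and again $h^2(\cR)\le2+h^1(K^\circ,T)$.

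Finally, let $f:\tilde K\to K$ be the symplectic resolution. On $K^\circ$ we have $T_K\simeq f_*\Omega_{\tilde K}$, with underived push-forward. Since $f$ is semismall, the complement of $f^{-1}(K^\circ)$ has codimension at least three. Hence
\[
H^1(K^\circ,T)\subset H^1(f^{-1}(K^\circ),\Omega)=H^1(\tilde K,\Omega)\simeq\bbC^6.
\]
This subspace is proper, because an ample class is nonzero on the exceptional curves. So $h^1(K^\circ,T)\le5$.
\end{proof}

\begin{lem}\label{integral}
If $\alpha\otimes\gamma\not\simeq\cO_A$, then $\eta(\alpha,p)$ is integral over $\gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{split}, the group $\Ext^{2n-2}_{A\times\fK}(\cU,\cU)$ contains
\[
x^{n-2}\HH^2(A)\oplus x^{n-3}\HH^4(A),
\]
which has dimension $6+1$. By Serre duality and Lemma \ref{seven}, this is the whole group. So it contains $x^{n-1}$.

On the cover \eqref{cover}, the family $\cU$ is obtained from $\cU|_{A\times\fK}$ by an autoequivalence of $\cD(A)$ relative to $A\times\hat A$. This autoequivalence preserves the relative Hochschild cohomology $\HH^*(A)\otimes H^*(\cO_{A\times\hat A})$. Moreover, $x$ pulls back to $x|_K$ plus a class in $H^2(\cO_{A\times\hat A})$, as $H^1(\cO_K)=0$. Pull-back along \eqref{cover} is injective on $\Ext$-groups and identifies $H^*(\cO_B)$ with $H^*(\cO_{A\times\hat A})$. We conclude that
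\[
x^{n-1}\in\sum_{j<n-1}x^j\cdot\HH^*(A)\otimes H^*(\cO_B)\qquad\text{in }\End^*_{A\times\fM}(\cU).
\]
Hence $x_\fM$ satisfies a monic equation of degree $d=n-1$ on $\cU_p|_{\fM_\gamma}$, with coefficients from $\End^*(\cO_p)$ and $m_\fM^*H^*(\cO_A)$. Apply $\sE_\alpha$ and substitute \eqref{compare}. The result is a monic equation of degree $d$ for $x_Y$, with coefficients from $\End^*(\alpha\boxtimes\cO_p)$ and $m_Y^*H^*(\cO_A)$. Proposition \ref{taut} finishes the proof.
\end{proof}

\begin{prop}\label{generic}
If $\sigma$ is generic, then $\tau$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $p,p'\in A$, a determinant $\gamma$, and $\beta\in\Pic^0(A)$. By \eqref{compare}, one of the two line bundles $\alpha'=\alpha\otimes\beta^{\pm1}$ satisfies
\[
\sE_\alpha(\cU_{p'}\otimes m^*\beta)\simeq\sE_{\alpha'}(\cU_{p'})\otimes m^*\beta.
\]
Choose $\alpha$ so that $\alpha\otimes\gamma$, $\alpha'\otimes\gamma$ and $\alpha'\otimes\gamma\otimes\beta$ are all nontrivial. Then $\eta(\alpha',p')$ is integral over $\gamma\otimes\beta$ by Lemma \ref{integral}. We obtain
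\begin{align*}
4\rho\,&\hom^*_{\fM_\gamma}(\cU_p,\cU_{p'}\otimes m^*\beta)\\
&\le\hom^*_{Y_\gamma}(\sE_\alpha\cU_p,\sE_{\alpha'}\cU_{p'}\otimes m^*\beta)\tag{by Proposition \ref{lower}}\\
&=\hom^*_{Y_\gamma}(T\eta(\alpha,p),T\eta(\alpha',p')\otimes m^*\beta)\tag{by Proposition \ref{taut}}\\
&\le(n-1)\,h^*(\beta)\hom^*(\eta(\alpha,p),\eta(\alpha',p'))\tag{by Theorem \ref{criterion}}\\
&\le4\rho\,(n-1)\,h^*(\beta)\hom^*(\cO_p,\cO_{p'}).\tag{by \eqref{krug}}
\end{align*}
Divide by $4\rho$. The first term becomes the total dimension of the cohomology of $\cA|_{\{(p',p)\}\times A_\gamma}\otimes\beta$. The last term becomes the corresponding dimension for the source of $\tau$.

By Lemma \ref{split}, the cone of $\tau$ is a complementary direct summand of $\cA$. So its restriction to $\{(p',p)\}\times A_\gamma$ has no cohomology after twisting by any $\beta$. This restriction has zero Fourier transform and therefore vanishes. As $p$, $p'$ and $\gamma$ were arbitrary, the cone is zero.
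\end{proof}

\subsection{Stability conditions on walls}

\begin{prop}\label{HC}
If $\sigma$ lies on a Hilbert--Chow wall then, after a derived equivalence, $\Ext^{2n-2}_\fK(\cU_p,\cU_{p'})\ne0$ for all $p,p'\in A$.
\end{prop}

\begin{proof}
Since $\langle v,w\rangle=1$, the isotropic vector $w$ has a fine moduli space. After the corresponding equivalence and a shift, $\sigma=\sigma_{\omega,\beta}$ and the objects of $\fM$ have rank one and phase zero. The closed points of $\fK$ are then the objects
\[
L\oplus\bigoplus_{i=1}^n\cO_{z_i}[-1],
\]
where $L$ is a fixed line bundle and $(z_i)$ lies in a fibre $X$ of the summation map $A^n\to A$. This family induces a finite morphism $f:X\to K$ for which $X/\sym_n\to K$ is bijective. Restricting to the family and projecting to the summand $L$ gives a morphism
\[
\pi_*(\cU_p^\vee\otimes\cU_{p'})\to(f_*\cO_X)^{\sym_n}.
\]
Let $\mathcal C$ be its cone.

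The complexes $\cU_p$ and $\cU_{p'}$ have Tor-amplitude $[-1,1]$. Outside the codimension two locus where some $z_i$ equals $p$ or $p'$, they are line bundles on whose fibres the stabilisers act by the same character. So our morphism is generically surjective. It follows that $\cH^j(\mathcal C)=0$ for $j\ge2$, and that $\cH^1(\mathcal C)$ and $\cH^0(\mathcal C)$ are supported in codimension at least two and one, respectively. As $\dim K=2n-2$, we get $H^{2n-2}(K,\mathcal C)=0$. Hence $\Ext^{2n-2}(\cU_p,\cU_{p'})$ surjects onto $H^{2n-2}(\cO_X)^{\sym_n}=\bbC$.
\end{proof}

\begin{thm}\label{main}
Let $v$ be any Mukai vector on $A$ with $v^2=2n\ge6$, let $\sigma$ be any stability condition in the distinguished component, and let $S\subset B$ be a translate of an Abelian subvariety. Then
\[
\sF_S:\cD(A\times S)\to\cD(\fM_S)
\]
is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$ if and only if $\sigma$ does not lie on a Hilbert--Chow wall. When this holds, $\sF_S$ induces an autoequivalence of $\cD(\fM_S)$.
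\end{thm}

\begin{proof}
Suppose that $\sigma$ is not on a Hilbert--Chow wall, and let $\sigma_+$ be generic and close to $\sigma$. Restriction defines a morphism from $\cA$ to the corresponding kernel for $\sigma_+$, which is compatible with $\tau$. By Lemma \ref{local}(iii), it is an isomorphism on every derived fibre, hence an isomorphism. So $\tau$ is an isomorphism by Proposition \ref{generic}, and $\sF_S$ satisfies \eqref{Pcond}.

Conversely, suppose that $\sF_S$ is a $\bbP$-functor with $\bbP$-cotwist $[-2]$. This property is preserved by derived equivalences of $A$. Let $\fK$ be the fibre over a point $b\in S$. For $p\ne p'$, we get
\[
\Ext^*_\fK(\cU_p,\cU_{p'})=\Hom^*\bigl(\sF_S(\cO_p\boxtimes\cO_S),\sF_S(\cO_{p'}\boxtimes\cO_b)\bigr)=0.
\]
By Proposition \ref{HC}, $\sigma$ is not on a Hilbert--Chow wall.
\end{proof}

\begin{rmk}
The bound $v^2\ge6$ cannot be lowered to four. For the Hilbert square, the universal functor is spherical with a cotwist that is not a shift \cite[Section 2.4]{KM}.
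\end{rmk}

\subsection{A remark on larger target categories}
The right adjoint of $\sF_S$ is defined on the whole bounded derived category of coherent sheaves on $\fM_S$, and the kernel $\cA$ does not depend on the choice of target. Off Hilbert--Chow walls, $\sF_S$ is therefore also a $\bbP^{n-2}$-functor to every larger full triangulated subcategory with Serre functor $[\dim M_S]$. Natural candidates are the analogues for Abelian surfaces of the reduced quasi-BPS categories of P\u{a}durariu and Toda \cite{PT}. We do not study their Serre functors here.

\begin{thebibliography}{MYY}
\bibitem[Add]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016).
\bibitem[ADM]{ADM} N.~Addington, W.~Donovan and C.~Meachan, \emph{Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences}, J. Lond. Math. Soc. 93 (2016).
\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
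\bibitem[AS]{AS} E.~Arbarello and G.~Sacc\`a, \emph{Singularities of Bridgeland moduli spaces for K3 categories: an update}, arXiv:2307.07789.
\bibitem[BL]{BL} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, arXiv:1812.09748.
\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem[CW]{CW} A.~C\u{a}ld\u{a}raru and S.~Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. 16 (2010).
\bibitem[CKL]{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata, \emph{Coherent sheaves and categorical $\mathfrak{sl}_2$ actions}, Duke Math. J. 154 (2010).
\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. 126 (2001).
\bibitem[Dav]{Dav} B.~Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.
\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
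\bibitem[HT]{HT} D.~Huybrechts and R.~Thomas, \emph{$\bbP$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006).
\bibitem[Kho]{Kho} M.~Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. 225 (2014).
\bibitem[Kru]{Kru} A.~Krug, \emph{$\bbP$-functor versions of the Nakajima operators}, arXiv:1405.1006.
\bibitem[KM]{KM} A.~Krug and C.~Meachan, \emph{Universal functors on symmetric quotient stacks of Abelian varieties}, arXiv:1710.08618.
\bibitem[MM]{MM} E.~Markman and S.~Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, arXiv:1507.03108.
\bibitem[Mea]{Mea} C.~Meachan, \emph{Derived autoequivalences of generalised Kummer varieties}, arXiv:1212.5286.
\bibitem[MYY]{MYY} H.~Minamide, S.~Yanagida and K.~Yoshioka, \emph{Some moduli spaces of Bridgeland's stability conditions}, arXiv:1111.6187.
\bibitem[Nam]{Nam} Y.~Namikawa, \emph{On deformations of $\mathbb Q$-factorial symplectic varieties}, arXiv:math/0506534.
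\bibitem[OG]{OG} K.~O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).
\bibitem[PT]{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Quasi-BPS categories for K3 surfaces}, preprint (2023).
\bibitem[PR1]{PR1} A.~Perego and A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, arXiv:1802.01182.
\bibitem[PR2]{PR2} A.~Perego and A.~Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, arXiv:2012.10649.
\bibitem[SV]{SV} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities}, arXiv:1502.05240.
\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[Yos]{Yos} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
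\end{thebibliography}

\end{document}
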